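\documentclass[12pt]{amsproc}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{hypothesis}[theorem]{\sc Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\sc Remark}

\begin{document}
\title[Conjugacy Classes of Commutators]{A Counting Proof of the \\ BFC-Theorem for Commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} By a theorem of B. H. Neumann, a bound on the sizes of the conjugacy classes of a group $G$ gives a bound on the order of $G'$. Dierings and Shumyatsky proved that a bound on the classes of commutators alone gives a bound on the order of $G''$. We deduce their theorem from Schur's theorem by one double count. The same argument proves their companion result on $\gamma_3(G')$, and it works with an arbitrary group word in place of the commutator.
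\end{abstract}

\maketitle

\section{Introduction} Let $x^G$ denote the conjugacy class of an element $x$ in a group $G$. One calls $G$ a BFC-group if there is an integer $n$ such that $|x^G|\leq n$ for all $x\in G$. B. H. Neumann \cite{bhn} proved that the derived group $G'$ is then finite, and Wiegold \cite{wie} estimated its order in terms of $n$. Below, a quantity is called $n$-bounded if it is finite and does not exceed some function of $n$ alone, and similarly for several parameters.

Dierings and Shumyatsky \cite{dieshu} imposed the bound only on commutators, that is, on the elements $[a,b]=a^{-1}b^{-1}ab$. The purpose of this note is to give a short proof of their main theorem.

\begin{theorem}\label{main} If every commutator of a group $G$ has at most $n$ conjugates in $G$, then the second derived group $G''$ has finite $n$-bounded order.
\end{theorem}

Their second theorem comes out of the same proof.

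\begin{theorem}\label{second} If every commutator of a group $G$ has at most $n$ conjugates under $G'$, then $\gamma_3(G')=[G'',G']$ has finite $n$-bounded order.
\end{theorem}

Other proofs of Theorem \ref{main} are contained in its generalizations \cite{dms,approx,covered}. Like the original proof, they choose a commutator whose class in $G'$ is as large as possible, use coset representatives of bounded length, apply a version of a lemma of Wiegold, and factor out several finite normal subgroups in turn. None of these steps is needed here, and there is no induction. We simply count the elements $[[a,b],[c,d]]$, find that there are boundedly many, and apply Schur's theorem once.

The count rests on a familiar principle: if each value of a map is taken often, then there are few values. Eberhard and Shumyatsky \cite[Section 5]{ebeshu} used it for commutators between two subgroups of a finite group, and theirs is the closest argument that we know. The application of Schur's theorem to a subgroup with boundedly many generators is standard; compare \cite[Lemma 2.3]{dieshu}.

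The proof makes no use of the form of the word $[a,b]$. Write $w(G)$ for the subgroup generated by the values of a word $w$ in $G$.

\begin{theorem}\label{words} Let $w$ be any group word in $r$ variables and $G$ a group.
\begin{enumerate}
\item If $|x^G|\leq n$ for all $w$-values $x$ of $G$, then $w(G)'$ has finite $(n,r)$-bounded order.
\item If $|x^{w(G)}|\leq n$ for all $w$-values $x$ of $G$, then $[w(w(G)),w(G)]$ has finite $(n,r)$-bounded order.
\end{enumerate}
\end{theorem}

For multilinear commutator words this is due to Detomi, Morigi and Shumyatsky \cite{dms}, who thought an extension to all words unlikely. Squares were treated in \cite{squares}. We have not found the general case in the literature.

A small refinement, given at the end, yields the bound $n^{2n^5}$ in both Theorem \ref{main} and Theorem \ref{second}. The bounds in \cite{dieshu} are $n^{54n^{14}}$ and $n^{12n^{10}}$, respectively.

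\section{Proofs}

We write $x^g=g^{-1}xg$, so that
$$[x,y]=(y^x)^{-1}y=x^{-1}x^y.$$
The only result we quote is Schur's theorem (see \cite[10.1.4]{Rob} and its proof): if the centre of a group $T$ has finite index $m$, then $T'$ has finite $m$-bounded order and exponent dividing $m$.

\begin{hypothesis}\label{hyp} Let $G$ be a group, $X$ the set of its commutators, and $Y$ the set of its elements having at most $n$ conjugates. Assume that $X\subseteq Y$, and put $S=\{[x,y];\ x\in X,\ y\in Y\}$.
\end{hypothesis}

\begin{lemma}\label{count} Under Hypothesis \ref{hyp}, we have $|S|\leq n(n!)^2$.
\end{lemma}
\begin{proof} Let $[x_1,y_1],\dots,[x_k,y_k]$ be distinct elements of $S$, where $x_i=[a_i,b_i]$ and $y_i\in Y$. The kernel $N_i$ of the action of $G$ on $y_i^G$ is a normal subgroup of index at most $n!$. Call a pair $(g,h)$ \emph{good for $i$} if $g\in N_ia_i$ and $h\in N_ib_i$. In that case the commutator $x=[g,h]$ lies in $N_ix_i$. Hence $y_i^x=y_i^{x_i}$, and so
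$$[x_i,y_i]=[x,y_i]\in x^{-1}x^G.$$
The set $x^{-1}x^G$ has at most $n$ elements and does not depend on $i$. Therefore each pair is good for at most $n$ indices.

Now let $g$ and $h$ run over a transversal of $N=N_1\cap\dots\cap N_k$ in $G$, whose size $t$ is finite. For each $i$, at least $(t/n!)^2$ of these $t^2$ pairs are good for $i$. Thus $k(t/n!)^2\leq nt^2$, that is, $k\leq n(n!)^2$.
\end{proof}

The next statement is also a special case of \cite[Proposition 2.1]{covered}.

\begin{proposition}\label{prop} Under Hypothesis \ref{hyp}, the subgroup $[G',\langle Y\rangle]$ has finite $n$-bounded order.
\end{proposition}
\begin{proof} The set $S$ is closed under conjugation, so $\langle S\rangle$ is normal in $G$. Modulo $\langle S\rangle$ the elements of $X$ commute with those of $Y$, whence $[G',\langle Y\rangle]\leq\langle S\rangle$. By Lemma \ref{count} we can write $S=\{[x_1,y_1],\dots,[x_k,y_k]\}$, with $x_i,y_i\in Y$ and $k\leq n(n!)^2$. Let $T=\langle x_1,y_1,\dots,x_k,y_k\rangle$. Each of these $2k$ generators has a centralizer of index at most $n$, so $[T:Z(T)]\leq n^{2k}$. By Schur's theorem $T'$ has $n$-bounded order, and $\langle S\rangle\leq T'$.
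\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] Hypothesis \ref{hyp} holds, and $G'\leq\langle Y\rangle$. Hence $G''\leq[G',\langle Y\rangle]$, and Proposition \ref{prop} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}] Put $H=G'$ and $Y=\{y\in H;\ |y^H|\leq n\}$. Since $Y$ contains all commutators of $G$, it generates $H$ and contains all commutators of $H$. Proposition \ref{prop}, applied to $H$, bounds the order of $[H',H]=\gamma_3(H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{words}] In Hypothesis \ref{hyp} let $X$ be the set of $w$-values instead. In the proof of Lemma \ref{count} write $x_i=w(a_{i1},\dots,a_{ir})$, and call $(g_1,\dots,g_r)$ good for $i$ if $g_j\in N_ia_{ij}$ for all $j$. Then $x=w(g_1,\dots,g_r)$ again lies in $N_ix_i$, and counting $r$-tuples in place of pairs gives $|S|\leq n(n!)^r$. The proof of Proposition \ref{prop} now shows that $[w(G),\langle Y\rangle]$ has $(n,r)$-bounded order. This gives (1), because $w(G)\leq\langle Y\rangle$.

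For (2), apply the same conclusion to $H=w(G)$. The set $Y=\{y\in H;\ |y^H|\leq n\}$ contains all $w$-values of $G$, so it generates $H$ and contains all $w$-values of $H$. Hence $[w(H),H]$ has $(n,r)$-bounded order.
\end{proof}

\begin{remark} Under Hypothesis \ref{hyp} one has in fact $|S|\leq n^5$ and $|\langle S\rangle|\leq n^{2n^5}$, which gives the bound announced in the introduction.

For the first inequality we follow the trajectory of a point under the letters of a word, a common device in the study of word maps (see for example \cite{liesha}). In the proof of Lemma \ref{count} set
$$u=y_i^{a_i^{-1}},\qquad v=u^{b_i^{-1}},\qquad z=v^{a_i},$$
and now call $(g,h)$ good for $i$ if $g\in C_G(u,v)a_i$ and $h\in C_G(v,z)b_i$. For such a pair we still have
$$y_i^{[g,h]}=u^{h^{-1}gh}=v^{gh}=z^h=z^{b_i}=y_i^{x_i}.$$
Both centralizers contain $N$ and have index at most $n^2$. The count therefore becomes $k(t/n^2)^2\leq nt^2$, so $k\leq n^5$.

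For the second inequality we use the usual argument for Dietzmann's lemma. Let $S=\{s_1,\dots,s_k\}$. An element $[x,y]$ of $S$ has order at most $n^2$, by Schur's theorem applied to $\langle x,y\rangle$. So any element of $\langle S\rangle$ is a product of elements of $S$. Among its shortest such expressions take the lexicographically first. No factor $s_i$ is immediately followed by a factor $s_j$ with $j<i$, since $s_is_j=s_js_i^{s_j}$ and $s_i^{s_j}\in S$. Thus the element has the form $s_1^{e_1}\cdots s_k^{e_k}$, and $|\langle S\rangle|\leq n^{2k}\leq n^{2n^5}$.
\end{remark}

\begin{thebibliography}{10}
\bibitem{dms} E. Detomi, M. Morigi, P. Shumyatsky, BFC-theorems for higher commutator subgroups, Q. J. Math. {\bf 70} (2019), 849--858.
\bibitem{covered} E. Detomi, M. Morigi, P. Shumyatsky, On groups with BFC-covered word values, J. Algebra {\bf 659} (2024), 132--147; arXiv:2401.01420.
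\bibitem{dieshu} G. Dierings, P. Shumyatsky, Groups with boundedly finite conjugacy classes of commutators, Q. J. Math. {\bf 69} (2018), 1047--1051; arXiv:1702.02224.
\bibitem{squares} G. Dierings, P. Shumyatsky, Groups in which squares have boundedly many conjugates, J. Group Theory {\bf 22} (2019), 133--136.
\bibitem{ebeshu} S. Eberhard, P. Shumyatsky, Probabilistically nilpotent groups of class two, arXiv:2108.02021.
\bibitem{liesha} M. W. Liebeck, A. Shalev, Girth, words and diameter, arXiv:1903.00748.
\bibitem{bhn} B. H. Neumann, Groups covered by permutable subsets, J. London Math. Soc. {\bf 29} (1954), 236--248.
\bibitem{Rob} D. J. S. Robinson, {\it A course in the theory of groups}, second edition, Graduate Texts in Mathematics 80, Springer-Verlag, New York, 1996.
\bibitem{approx} P. Shumyatsky, Bounded conjugacy classes, commutators, and approximate subgroups, arXiv:2102.11857.
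\bibitem{wie} J. Wiegold, Groups with boundedly finite classes of conjugate elements, Proc. Roy. Soc. London Ser. A {\bf 238} (1957), 389--401.
\end{thebibliography}

\end{document}
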